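\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\g}{\gamma}
\newcommand{\D}{\Delta}
\newcommand{\cqfd}{\hfill$\diamondsuit$\medskip}

\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Pro}{Proposition}
\newtheorem{rem}{Remark}
\newenvironment{Rem}{\begin{rem}\rm}{\end{rem}}

\title{\bf A short proof of the limit theorem\\ for the penalized bandit algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lamberton and Pag\`es proved that the normalized error of the penalized two-armed bandit algorithm converges in law to the unique stationary distribution of a Markov process with jumps. We derive this theorem, under weaker assumptions on the steps, from two one-step estimates. The first is a drift inequality for the shifted odds of the wrong arm. The second is an expansion of the Laplace transform. Neither the almost sure convergence of the algorithm nor a functional limit theorem is needed.
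\end{abstract}

\noindent{\em AMS classification:} 62L20, secondary 60F05, 60J25.

\section*{Introduction}

The two-armed bandit algorithm divides a fund between two traders $A$ and $B$, whose success probabilities $p_A>p_B$ are unknown. Let $X_n$ be the share of $A$. At each step one trader is drawn, with probability equal to his share, and his share grows if he succeeds. This Linear Reward-Inaction scheme may end in the trap $0$ instead of the target $1$ (see~\cite{LPT}). To prevent this, Lamberton and Pag\`es~\cite{LP} added a small penalty for each failure. They obtained a Linear Reward-Penalty ($LRP$) scheme with reward rate $\g_n$ and penalty rate $\g_n\rho_n$. Their main result, Theorem~4 of~\cite{LP}, deals with the regime $\g_n/\rho_n\to g>0$. It states that
\[
Y_n=\frac{1-X_n}{\rho_n}
\]
converges in law to the unique stationary distribution of the Markov process on $[0,+\infty)$ with generator
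\begin{equation}\label{L}
Lf(y)=p_B\,y\,\frac{f(y+g)-f(y)}{g}+(1-p_A-p_Ay)f'(y).
\end{equation}

The original proof has several stages. The $ODE$ method and a martingale argument at the trap give $X_n\to1$ almost surely. From this, tightness of $(Y_n)$ follows by stopping. The interpolated processes are then shown to be tight in the Skorokhod space, their limits are identified by a martingale problem, and the ergodicity of the limit process yields the result. Gadat, Panloup and Saadane~\cite{GPS} extended the theorem to several arms, and obtained regret bounds for steps proportional to $n^{-1/2}$. Bena\"im, Bouguet and Cloez~\cite{BBC} gave a second proof, as an application of a general theory of asymptotic pseudotrajectories. Their theory replaces functional tightness by a Lindeberg telescoping sum. To apply it, one must check the convergence of the generators, bounds on the derivatives of the limit semigroup, moment bounds matching the polynomial growth of the remainders, and an ergodic estimate.

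The proof below rests on two observations. The first is that the single function
\[
\frac{1-x}{x+c\rho_n}
\]
satisfies a drift inequality on the whole of $[0,1]$, trap included. This gives $\sup_n\E\,Y_n<\infty$ directly, and replaces the $ODE$ method, the study of the trap and the stopping argument. The second is that it suffices to run the telescoping sum on exponential test functions. For these, the backward equation has an explicit solution, whose regularity and long time behavior can be read off its formula. Moreover, the exponential absorbs all polynomial remainders, so the one-step error is bounded deterministically and no higher moment is required.

Two ingredients are borrowed, and are proved again here. The explicit solution of the backward equation is that of~\cite[Proposition~6 and Lemma~8]{LP}. The telescoping sum is Lindeberg's device, applied to decreasing step chains in~\cite{BBC}. As for the first observation, it is classical that the odds $(1-x)/x$ linearize the logistic equation, but we have not found the shifted odds in the literature on this algorithm. The closest estimates are the regret bounds of~\cite{GPS}, which rely on an induction over powers of $1-X_n$. They are restricted to steps $n^{-1/2}$, but have a uniformity in $(p_A,p_B)$ which we do not seek.

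Section~\ref{S1} contains the assumptions and the moment bound. The limit theorem is stated and proved in Section~\ref{S2}. The only outside results we use are the continuity theorem for Laplace transforms and Dynkin's formula, which expresses that $L$ is the generator of the limit process.

\bigskip
\noindent{\sc Notation.} We write $q_A=1-p_A$, $q_B=1-p_B$, $\pi=p_A-p_B$ and $e_s(y)=e^{-sy}$. Statements of~\cite{LP} are numbered as in the 2005 preprint.

\section{A moment bound for the LRP algorithm}\label{S1}

\subsection{Definition and assumptions}

Let $0<p_B<p_A<1$, so that $0<\pi<q_B$. Let $\g_n\in(0,1)$ and $\rho_n>0$ satisfy $\g_n\rho_n<1$. The algorithm starts from any $X_0\in[0,1]$ and is the $[0,1]$-valued Markov chain with the following transitions. We denote its filtration by $(\F_n)$. When a single step is under study, we abbreviate
\[
x=X_n,\quad z=1-X_n,\quad \g=\g_{n+1},\quad\rho=\rho_{n+1},\quad \D=X_{n+1}-X_n .
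\]
Given $\F_n$, the law of $\D$ is
\begin{equation}\label{table}
\begin{array}{c|cccc}
 & A\mbox{ succeeds} & B\mbox{ succeeds} & A\mbox{ fails} & B\mbox{ fails}\\ \hline
\D & \g z & -\g x & -\g\rho x & \g\rho z\\
\mbox{probability} & p_Ax & p_Bz & q_Ax & q_Bz
\end{array}
\end{equation}
Our standing assumption is
\begin{equation}\label{H}
\sum_n\g_n=\infty,\qquad \rho_n\to0,\qquad \frac{\g_n}{\rho_n}\to g\in[0,+\infty),\qquad
\frac{\rho_{n-1}}{\rho_n}=1+o(\g_n).
\end{equation}
In particular $\g_n\to0$. An example is $\rho_n=a/\sqrt n$, $\g_n=ag/\sqrt n$ with $g>0$.

\begin{Rem}\label{Rem1}
Theorem~4 of~\cite{LP} is proved for non-increasing steps with $\sum_n\g_n=\infty$ and $\sum_ne^{-\vartheta/\g_n}<\infty$ for all $\vartheta>0$, under the conditions
\[
\g_n/\rho_n=g+o(\g_n),\quad g>0,\qquad\mbox{and}\qquad \rho_n-\rho_{n-1}=o(\g_n^2).
\]
These imply~(\ref{H}). In the preprint, the last condition is presented as a consequence of the displayed hypothesis $\g_n^2-\g_{n-1}^2=o(\g_n^2)$. That hypothesis is misprinted and must be read as $\g_n-\g_{n-1}=o(\g_n^2)$, which does give $\rho_n-\rho_{n-1}=o(\g_n^2)$. Indeed, the literal version allows $\g_n=\rho_n=1/(2n)$. In that case $\D\le\g z$, so that for $X_0<1$,
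\[
Y_n\ge 2n(1-X_0)\prod_{k=1}^n\Big(1-\frac1{2k}\Big)\ge(1-X_0)\sqrt n\longrightarrow+\infty .
\]
\end{Rem}

\subsection{Escape from the trap}

\begin{Pro}\label{moment}
Under~(\ref{H}), we have $\sup_{n\ge1}\E\,Y_n<\infty$.
\end{Pro}

\noindent{\sc Proof:} Choose $c\ge1$ such that $\g_n\le\frac\pi4\,c\rho_n$ for all $n$. Take $n$ so large that $a:=c\rho\le1$, and set
\[
v(w)=\frac{1-w}{w+a}=\frac{1+a}{w+a}-1,\qquad 0\le w\le1.
\]
Since $|\D|\le\g\le\frac\pi4a$ and $x+\D+a\ge a$,
\[
v(x+\D)-v(x)=\frac{1+a}{(x+a)^2}\Big(-\D+\frac{\D^2}{x+\D+a}\Big)
\le\frac{1+a}{(x+a)^2}\Big(-\D+\frac\pi4|\D|\Big).
\]
From~(\ref{table}),
\begin{align*}
\E(\D\mid\F_n)&=\g\big(\pi xz+\rho q_Bz^2-\rho q_Ax^2\big),\\
\E(|\D|\mid\F_n)&\le\g\big(2xz+\rho q_Bz^2+\rho q_Ax^2\big).
\end{align*}
Using $q_B\ge\pi$, and then $x+a=x+c\rho x+c\rho z\le(1+c)(x+\rho z)$, we get
\[
\E\Big(-\D+\frac\pi4|\D|\;\Big|\;\F_n\Big)
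\le\g\Big(-\frac\pi2z(x+\rho z)+2\rho x^2\Big)
\le\g\big(-\delta z(x+a)+2\rho(x+a)^2\big),
\]
where $\delta=\pi/(2+2c)$. As $1\le1+a\le2$, it follows that
\begin{equation}\label{drift}
\E\big(v(X_{n+1})\mid\F_n\big)\le(1-\delta\g)\,v(X_n)+4\g\rho .
\end{equation}

Now let $V_n=Y_n/(X_n+c\rho_n)$, a bounded random variable for each $n$. We have $V_{n+1}=v(X_{n+1})/\rho$ and, by~(\ref{H}),
\[
v(X_n)/\rho\le\max(1,\rho_n/\rho_{n+1})^2\,V_n=(1+o(\g))V_n .
\]
Therefore, for $n$ large enough, (\ref{drift}) gives
\[
\E\,V_{n+1}\le(1-\delta\g/2)\,\E\,V_n+4\g\le\max(\E\,V_n,\,8/\delta).
\]
Hence $(\E\,V_n)$ is bounded, and so is $(\E\,Y_n)$, because $Y_n\le(1+c\rho_n)V_n$.\cqfd

\section{Weak convergence after normalization}\label{S2}

For a $C^1$ function $f$, let $D_hf(y)=\int_0^1f'(y+\theta h)\,d\theta$. Thus $f(y+h)-f(y)=hD_hf(y)$ and $D_0f=f'$. The operator~(\ref{L}) can be written
\[
Lf(y)=-p_Ay\,D_0f(y)+p_By\,D_gf(y)+q_AD_0f(y),
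\]
and this form also makes sense for $g=0$. On exponentials,
\begin{equation}\label{Le}
Le_s(y)=\big(y\,b(s)-q_As\big)e^{-sy},\qquad\mbox{where}\quad b(s)=p_As-p_B\int_0^se^{-gr}dr .
\end{equation}
Note that $\pi s\le b(s)\le s$ for $s\ge0$.

\begin{Thm}\label{main}
Assume~(\ref{H}). The Markov process on $[0,+\infty)$ with generator $L$ has exactly one stationary distribution $\nu$, and $Y_n$ converges in law to $\nu$. The Laplace transform of $\nu$ is
\[
\ell(s)=\exp\Big(-q_A\int_0^s\frac{r}{b(r)}\,dr\Big),\qquad s>0.
\]
\end{Thm}

We solve the backward equation in Section~\ref{backward}, prove that $\E\,e^{-sY_n}\to\ell(s)$ in Section~\ref{ident}, and deal with stationarity in Section~\ref{stat}.

\subsection{The backward equation}\label{backward}

Given $s>0$, let $\psi_s$ solve $\psi_s'=-b(\psi_s)$ with $\psi_s(0)=s$. By the bounds on $b$, the solution exists for all $t\ge0$ and
\begin{equation}\label{psi}
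se^{-t}\le\psi_s(t)\le se^{-\pi t}.
\end{equation}
The change of variable $r=\psi_s(t)$ shows that $\ell(s)=\exp\big(-q_A\int_0^\infty\psi_s(t)\,dt\big)$. Set
\[
u_s(t,y)=\exp\Big(-q_A\int_0^t\psi_s(r)\,dr-y\,\psi_s(t)\Big),\qquad t,y\ge0.
\]
By~(\ref{Le}),
\begin{equation}\label{back}
\partial_tu_s=Lu_s,\qquad u_s(0,\cdot)=e_s.
\end{equation}
Since $w\mapsto e^{-w}$ is $1$-Lipschitz on $[0,+\infty)$, we deduce from~(\ref{psi}) that
\begin{equation}\label{forget}
|u_s(t,y)-\ell(s)|\le y\,\psi_s(t)+q_A\int_t^\infty\psi_s(r)\,dr\le se^{-\pi t}\,(y+1/\pi).
\end{equation}

\subsection{Identification of the limit}\label{ident}

The next lemma is a version of~\cite[Lemma~7]{LP} for exponentials. Its remainder is small uniformly, and not merely in probability.

\begin{Lem}\label{step}
Let $0<s_0\le s_1$. There is a deterministic sequence $\eta_n\to0$ such that, for $n$ large enough and all $s\in[s_0,s_1]$,
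\[
\big|\E\big(e_s(Y_{n+1})\mid\F_n\big)-e_s(Y_n)-\g_{n+1}Le_s(Y_n)\big|\le\g_{n+1}\eta_n .
\]
\end{Lem}

\noindent{\sc Proof:} Write $f=e_s$, $y=z/\rho$ and $\bar g=\g/\rho$. We denote by $C$ constants which do not depend on $n$, $y$ or $s\in[s_0,s_1]$. Since $Y_{n+1}=y-\D/\rho$, the table~(\ref{table}) gives the exact formula
\begin{align*}
\frac{\E(f(Y_{n+1})\mid\F_n)-f(y)}{\g}={}&-p_Axy\,D_{-\g y}f(y)+p_Bxy\,D_{\bar gx}f(y)\\
&+q_Ax^2D_{\g x}f(y)-q_Bz^2D_{-\g\rho y}f(y).
\end{align*}
The right-hand side becomes $Lf(y)$ if we replace
\begin{itemize}
\item the coefficients $xy$, $xy$, $x^2$, $z^2$ by $y$, $y$, $1$, $0$;
\item the shifts $-\g y$, $\bar gx$, $\g x$, $-\g\rho y$ by $0$, $g$, $0$, $0$.
\end{itemize}
Let $\varepsilon_n=\g+\rho+|\bar g-g|$, which tends to $0$. As $1-x=z=\rho y$, each coefficient moves by at most $2\varepsilon_n(1+y)^2$, and each shift by at most $\varepsilon_n(1+y)$. All coefficients are at most $1+y$. For large $n$, all shifts are at least $-y/2$, and on $[y/2,+\infty)$ we have $|f'|+|f''|\le Ce^{-s_0y/2}$. The total error is therefore at most
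\[
C\varepsilon_n(1+y)^2e^{-s_0y/2}\le C\varepsilon_n .
\]
In other words, $|\E(f(Y_{n+1})\mid\F_n)-F(y)|\le C\g\varepsilon_n$, where $F=f+\g Lf$.

It remains to replace $y=Y_n\rho_n/\rho_{n+1}$ by $Y_n$. By~(\ref{Le}), $\sup_{w\ge0}|wF'(w)|\le C$. Hence $|F(y)-F(Y_n)|\le C|\log(\rho_n/\rho_{n+1})|$, which is $o(\g)$ by~(\ref{H}).\cqfd

\begin{Pro}\label{conv}
The sequence $(Y_n)$ converges in law to a probability measure $\nu$ with Laplace transform $\ell$.
\end{Pro}

\noindent{\sc Proof:} Fix $s>0$ and $T>0$, and let $\Gamma_n=\g_1+\cdots+\g_n$. For $t\in[0,T+1]$, the function $u_s(t,\cdot)$ is the product of a constant in $(0,1]$ and of $e_{\psi_s(t)}$, with $\psi_s(t)\in[se^{-T-1},s]$. So Lemma~\ref{step} applies to it, uniformly in $t$. For the same reason $\partial_t^2u_s$ is bounded on $[0,T+1]\times[0,+\infty)$, since it is $u_s$ times a quadratic polynomial in $y$ with bounded coefficients. Lemma~\ref{step}, equation~(\ref{back}) and Taylor's formula in $t$ then give, as $k\to\infty$,
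\begin{align*}
\E\,u_s(t,Y_{k+1})&=\E\big(u_s(t,Y_k)+\g_{k+1}\partial_tu_s(t,Y_k)\big)+o(\g_{k+1})\\
&=\E\,u_s(t+\g_{k+1},Y_k)+o(\g_{k+1}),
\end{align*}
uniformly over $t\ge0$ such that $t+\g_{k+1}\le T+1$.

For large $n$, let $m$ be the largest integer with $\Gamma_n-\Gamma_m\ge T$. Then $\Gamma_n-\Gamma_m\le T+1$, and $m\to\infty$ as $n\to\infty$. Take $t=\Gamma_n-\Gamma_{k+1}$ above and sum over $m\le k<n$. The sum telescopes, and
\[
\E\,e^{-sY_n}=\E\,u_s(\Gamma_n-\Gamma_m,Y_m)+o(1).
\]
By~(\ref{forget}),
\[
\limsup_{n\to\infty}\big|\E\,e^{-sY_n}-\ell(s)\big|\le se^{-\pi T}\Big(\sup_k\E\,Y_k+\frac1\pi\Big).
\]
The supremum is finite by Proposition~\ref{moment}, and $T$ is arbitrary. Hence $\E\,e^{-sY_n}\to\ell(s)$ for every $s>0$. Since $\ell(0+)=1$, the continuity theorem~\cite[XIII.1]{Feller} shows that $\ell$ is the Laplace transform of a probability measure, to which $Y_n$ converges in law.\cqfd

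\subsection{The stationary distribution}\label{stat}

Let $(Z_t)_{t\ge0}$ be the Markov process with generator $L$. For $g>0$, it follows the flow $\dot y=q_A-p_Ay$ and jumps by $g$ at rate $p_By/g$. After $k$ jumps it lies below $\max(Z_0,q_A/p_A)+kg$, so the rates grow at most linearly in $k$ and there is no explosion. For $g=0$, it follows the flow $\dot y=q_A-\pi y$. We use only Dynkin's formula (see~\cite{Davis}): for every initial law and every $C^1$ function $f$ with compact support in $[0,+\infty)$,
\begin{equation}\label{dynkin}
\E f(Z_t)=\E f(Z_0)+\int_0^t\E\,Lf(Z_r)\,dr .
\end{equation}

\medskip
\noindent{\sc Proof of Theorem~\ref{main}:} In view of Proposition~\ref{conv}, it remains to show that $\nu$ is the only stationary distribution.

Let $\sigma>0$, and let $\chi$ be a smooth compactly supported function equal to $1$ near $0$. The functions $f_k(y)=e_\sigma(y)\chi(y/k)$, $k\geq 1$, satisfy $|Lf_k(y)|\le C(1+y)e^{-\sigma y}$. By dominated convergence, (\ref{dynkin}) therefore holds for $f=e_\sigma$. In particular $\Phi(t,\sigma)=\E\,e^{-\sigma Z_t}$ is continuous in $t$, so the law of $Z_t$ is weakly continuous in $t$. It follows from~(\ref{Le}) and~(\ref{dynkin}) that $\Phi$ is $C^1$ on $[0,+\infty)\times(0,+\infty)$, with
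\[
\partial_t\Phi=-b(\sigma)\,\partial_\sigma\Phi-q_A\sigma\Phi .
\]
Consequently, the function
\[
r\longmapsto\exp\Big(-q_A\int_0^{t-r}\psi_s(w)\,dw\Big)\,\Phi\big(r,\psi_s(t-r)\big)
\]
has zero derivative on $[0,t]$. Comparing its values at $r=t$ and $r=0$, we obtain
\begin{equation}\label{dual}
\E\,e^{-sZ_t}=\E\,u_s(t,Z_0).
\end{equation}

If $Z_0$ has law $\nu$, the right-hand side equals $\exp\big(-q_A\int_0^t\psi_s(r)\,dr\big)\,\ell(\psi_s(t))$. This is $\ell(s)$, because $\psi_{\psi_s(t)}(r)=\psi_s(t+r)$. So $\nu$ is stationary.

Conversely, for any initial law, the right-hand side of~(\ref{dual}) tends to $\ell(s)$ as $t\to\infty$, by~(\ref{forget}) and bounded convergence. Every stationary distribution thus has Laplace transform $\ell$, and equals $\nu$.\cqfd

\bigskip
\noindent{\bf Additional remarks.} $\bullet$ For $g>0$, Theorem~\ref{main} contains Theorem~4 of~\cite{LP} (see Remark~\ref{Rem1}). The monotonicity of $(\g_n)$, the summability of $e^{-\vartheta/\g_n}$ and the rate of convergence of $\g_n/\rho_n$ to $g$ have not been used. The algorithm may even start at the trap.

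\medskip
\noindent$\bullet$ For $g=0$, we have $b(s)=\pi s$, and $\nu$ is the Dirac mass at $q_A/\pi$. Theorem~\ref{main} then says that $(1-X_n)/\rho_n\to(1-p_A)/\pi$ in probability. This is Theorem~2 of~\cite{LP}, which has a separate proof there and the extra assumption $\sum_n\g_n\rho_n=\infty$.

\medskip
\noindent$\bullet$ The almost sure results of~\cite{LP}, the functional convergence and the description of the density of $\nu$ are separate statements. They are neither used nor reproved here.

\end{document}
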